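\documentclass[11pt]{article}
\usepackage[a4paper,margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\begin{document}

\title{A short proof of the removable forest theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the following theorem of Liu and Ning, which settled a conjecture of Clay and Jord\'an. If $F$ is a forest with $m$ vertices and $e$ edges, then every $k$-connected ($k$-edge-connected) graph of minimum degree at least $\max\{k+e,m-1\}$ stays $k$-connected ($k$-edge-connected) after the edges of a suitable copy of $F$ are deleted. One greedy argument gives both versions, and the only result it quotes is Menger's theorem.
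\end{abstract}

\section{Introduction}
Which subgraphs can be taken out of a graph without bringing its connectivity below $k$? For vertex deletion, a well-known instance of this question is the path removal conjecture of Lov\'asz~\cite{lovasz}. Another is the conjecture of Mader~\cite{mader-paths} that, in a $k$-connected graph of minimum degree at least $\lfloor 3k/2\rfloor+m-1$, one can delete the vertices of some copy of any given $m$-vertex tree and keep $k$-connectivity. Mader proved this for paths, and it is known for all trees when $k\le3$~\cite{diwan-tholiya,hong-liu}.

This note concerns edge deletion. A subgraph $H$ of a $k$-connected ($k$-edge-connected) graph $G$ is \emph{removable} if $G-E(H)$ is again $k$-connected ($k$-edge-connected). Halin~\cite{halin} found a removable edge in every $k$-connected graph of minimum degree at least $k+1$, and Hasunuma proposed an extension to trees.

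\begin{conjecture}[Hasunuma~\cite{hasunuma}]\label{conj:tree}
Every $k$-connected or $k$-edge-connected graph $G$ with $\delta(G)\ge k+m-1$ has a removable copy of every tree of order $m$.
\end{conjecture}

After the cases $k\le2$~\cite{hasunuma} and $k=3$~\cite{liu-liu-hong,yang-tian} had been settled, Clay and Jord\'an~\cite{clay} proved Conjecture~\ref{conj:tree} in full. They went on to formulate a version for forests, which they verified for up to four components.

\begin{conjecture}[Clay and Jord\'an~\cite{clay}]\label{conj:forest}
Let $F$ be a forest of order $m$ with $\omega\le k+1$ components. Every $k$-connected or $k$-edge-connected graph $G$ with $\delta(G)\ge k+m-\omega$ has a removable copy of $F$.
\end{conjecture}

Liu and Ning obtained the following theorem. It contains Conjecture~\ref{conj:forest}, because $F$ has $e=m-\omega$ edges and $\omega\le k+1$ means that $k+e\ge m-1$.

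\begin{theorem}[Liu and Ning~\cite{liu-ning}]\label{thm:main}
Let $F$ be a forest with $m$ vertices and $e$ edges, let $k\ge1$, and let $G$ be a graph with $\delta(G)\ge\max\{k+e,m-1\}$.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\item If $G$ is $k$-connected, then so is $G-E(F')$ for some copy $F'$ of $F$ in $G$.
\item If $G$ is $k$-edge-connected, then so is $G-E(F')$ for some copy $F'$ of $F$ in $G$.
\end{enumerate}
\end{theorem}

Their proofs of (a) and (b) are separate, and both depend on the recently proved Erd\H{o}s--S\'os theorem (see~\cite{riordan-scott,wood}). Part (a) also uses the tree theorem of Clay and Jord\'an and Mader's theorem on cycles of essential edges~\cite{mader-cycles}, while part (b) uses Gomory--Hu trees. We need none of these results.

Call an edge $uv$ of a graph $G$ \emph{$k$-redundant} if $G-uv$ has $k$ internally disjoint $(u,v)$-paths. Call a subgraph of $G$ \emph{$k$-redundant} if its edges can be deleted one at a time so that each is $k$-redundant in the graph from which it is deleted. Both parts of Theorem~\ref{thm:main} follow in a few lines from the next statement, which makes no connectivity assumption.

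\begin{theorem}\label{thm:local}
Let $F$ be a forest with $m$ vertices and $e$ edges, and let $k\ge1$. Every graph $G$ with $\delta(G)\ge\max\{k+e,m-1\}$ contains a $k$-redundant copy of $F$.
\end{theorem}

Our tool is the maximum adjacency ordering, whose connectivity properties go back to Nagamochi and Ibaraki~\cite{ni} and to Frank, Ibaraki, and Nagamochi~\cite{fin}. The idea of embedding a tree backwards along such an ordering is due to Clay and Jord\'an~\cite{clay}, who also noted that their tree theorem holds without a connectivity assumption. To find a tree with $t$ edges avoiding a set $X$, they begin the ordering with a clique of order $q\le k$ in $X$, and they need degree $k+t+|X|-q$ outside $X$~\cite[Theorem~1.3]{clay}.

The new step here is to put \emph{all} of $X$ at the beginning, whether or not it is a clique. This costs only $|X|/2$ in connectivity, because one of the two sides of a separation contains at most half of $X$. As in~\cite{clay,liu-ning}, we embed the components of $F$ in turn, with $X$ the set of vertices used so far. The components on $X$ have at least $|X|/2$ edges, so the bound $k+e$ pays for the loss. For $t=1$, the term $|X|/2$ already appears in~\cite[Lemma~4.2]{clay} for edge-connectivity, and Chu~\cite[Corollary~1.5]{chu} has a stronger result for vertex-connectivity.

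Graphs are finite and simple, and copies are not required to be induced. The order, size, and minimum degree of $G$ are $v(G)$, $e(G)$, and $\delta(G)$, and $N_G(v)$ is the neighbourhood of $v$. A $k$-connected graph has more than $k$ vertices, and a $k$-edge-connected graph has at least two. We use Menger's theorem~\cite{menger} in this form: two distinct nonadjacent vertices are joined by $k$ internally disjoint paths unless some set of fewer than $k$ other vertices separates them.

Section~\ref{sec:sharp} recalls why the degree bound is sharp. Theorem~\ref{thm:local} is proved in Section~\ref{sec:local}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:versions}.

\section{The proofs}
\subsection{Sharpness of the degree bound}\label{sec:sharp}
Two examples from~\cite{liu-ning} show that neither term of the maximum can be lowered in general. For $e\ge1$, the $k$-connected graph $K_{k+e}$ has minimum degree $k+e-1$, and removing the edges of a star $K_{1,e}$ from it creates a vertex of degree $k-1$. For $m-1>k+e$, the $k$-connected graph $K_{m-1}$ has minimum degree $m-2$ and contains no copy of $F$ at all.

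\subsection{Finding a redundant forest}\label{sec:local}
Let $G$ be a graph and let $X\subsetneq V(G)$, possibly with $X=\varnothing$. We list the vertices outside $X$ as $v_1,\dots,v_n$ by the following rule. Write
\[
V_i=X\cup\{v_1,\dots,v_i\}\qquad\text{and}\qquad d_i(v)=|N_G(v)\cap V_i|,
\]
so that $V_0=X$. For $i=1,\dots,n$, choose $v_i$ to be a vertex outside $V_{i-1}$ with the most neighbours in $V_{i-1}$. Thus
\begin{equation}\label{eq:ma}
d_{i-1}(v_i)\ge d_{i-1}(v)\qquad\text{for every }v\notin V_{i-1}.
\end{equation}
Let $G_i$ be the spanning subgraph of $G$ formed by the edges with at least one end in $V_i$.

For $X=\varnothing$, our first lemma is a known property of maximum adjacency orderings~\cite{ni,fin}, and a separator inequality like~\eqref{eq:sep} below underlies Lucena's bound on tree-width~\cite{lucena}.

\begin{lemma}\label{lem:paths}
Let $u$ and $w$ be distinct vertices outside $V_i$. If $d_i(u)$ and $d_i(w)$ are both at least $k+|X|/2$, then $G_i$ has $k$ internally disjoint $(u,w)$-paths.
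\end{lemma}

\begin{proof}
Suppose not. As $u$ and $w$ are nonadjacent in $G_i$, Menger's theorem gives a partition $V(G)=A\cup S\cup B$ with $u\in A$, $w\in B$, and $|S|<k$, such that no edge of $G_i$ joins $A$ to $B$. We show by induction on $j=0,\dots,i$ that
\begin{equation}\label{eq:sep}
\min\{d_j(a),d_j(b)\}\le |S\cap V_j|+|X|/2
\qquad\text{for all }a\in A\setminus V_j\text{ and }b\in B\setminus V_j.
\end{equation}
Taking $j=i$, $a=u$, and $b=w$ then gives $k\le|S|$, a contradiction.

Every edge meeting $X$ lies in $G_i$, so every common neighbour of $a$ and $b$ in $X$ lies in $S$. Hence $d_0(a)+d_0(b)\le|X|+|S\cap X|$, which implies~\eqref{eq:sep} for $j=0$.

Now let $1\le j\le i$. If $v_j\in S$, then in passing from $j-1$ to $j$ the right side of~\eqref{eq:sep} grows by one and the left side by at most one. Otherwise we may assume by symmetry that $v_j\in A$. Every edge at $v_j$ lies in $G_i$, so $v_j$ is not adjacent to $b$. By~\eqref{eq:ma} and the induction hypothesis for the pair $v_j,b$,
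\[
d_j(b)=d_{j-1}(b)=\min\{d_{j-1}(v_j),d_{j-1}(b)\}\le|S\cap V_{j-1}|+|X|/2,
\]
and~\eqref{eq:sep} follows.
\end{proof}

\begin{lemma}\label{lem:tree}
Let $T$ be a tree with $t$ edges, let $X\subsetneq V(G)$, and let $p\ge\max\{|X|,\,k+|X|/2\}$. If every vertex outside $X$ has degree at least $p+t$ in $G$, then $G$ has a $k$-redundant copy of $T$ that avoids $X$.
\end{lemma}

\begin{proof}
Order the vertices outside $X$ as above. Root $T$ and place its root at $v_n$. We identify each placed vertex of $T$ with its image, and call it \emph{active} while it has an unplaced child. Now visit $v_{n-1},\dots,v_1$ in this order. If $v_i$ has an active neighbour in $G$, choose one such neighbour $w$, place an unplaced child of $w$ at $v_i$, and select the edge $wv_i$. Otherwise skip $v_i$.

For $0\le i\le n-1$, let $r_i$ be the number of unplaced vertices of $T$ just after $v_{i+1}$ has been handled. We claim that, at that moment,
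\begin{equation}\label{eq:active}
d_i(z)\ge p+r_i\qquad\text{for every active vertex }z.
\end{equation}
This holds for $i=n-1$, since $r_{n-1}=t$ and all neighbours of $v_n$ lie in $V_{n-1}$. Assume that it holds for some $i\ge1$. If $v_i$ is skipped, then it has no active neighbour, and neither side of~\eqref{eq:active} changes. If an edge $wv_i$ is selected, then $r_{i-1}=r_i-1$, and every previously active vertex $z$ has $d_{i-1}(z)\ge d_i(z)-1\ge p+r_{i-1}$. In particular, \eqref{eq:ma} yields
\begin{equation}\label{eq:edge}
d_{i-1}(v_i)\ge d_{i-1}(w)\ge p+r_{i-1}.
\end{equation}
Since $v_i$ is the only vertex that can become active in this step, the claim follows.

If $r_0\ge1$, then some vertex $z$ is still active at the end, and~\eqref{eq:active} gives $|X|\ge d_0(z)>p$, contrary to the hypothesis. So all of $T$ has been placed, and we have a copy of $T$ in $G-X$.

Delete the edges of this copy in the order in which they were selected. The edge $wv_i$ and all edges selected before it have both ends outside $V_{i-1}$, so $G_{i-1}$ is still intact after $wv_i$ is deleted. By~\eqref{eq:edge} and $p\ge k+|X|/2$, Lemma~\ref{lem:paths} provides $k$ internally disjoint $(v_i,w)$-paths in $G_{i-1}$. Hence the copy is $k$-redundant.
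\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We embed the nontrivial components of $F$ one after another, in any order. Suppose that those treated so far form a $k$-redundant subgraph $H$ of $G$, where $H$ is empty at the start. Let $T$ be the next one, and put $X=V(H)$, $t=e(T)$, and $p=\delta(G)-t$. Since $H$ has no isolated vertex, $|X|\le2e(H)\le2(e-t)$. Also $|X|+t+1\le m$. Therefore
\[
p\ge k+e-t\ge k+|X|/2\qquad\text{and}\qquad p\ge m-1-t\ge|X|.
\]
Moreover, $v(G)\ge\delta(G)+1\ge m>|X|$, and each vertex outside $X$ has degree at least $\delta(G)=p+t$ in $G-E(H)$. Lemma~\ref{lem:tree}, applied to $G-E(H)$, gives a copy $T'$ of $T$ that avoids $X$ and is $k$-redundant in $G-E(H)$. Then $H\cup T'$ is $k$-redundant in $G$, and we continue. At the end, $v(G)\ge m$ leaves enough unused vertices for the isolated vertices of $F$.
\end{proof}

\subsection{The vertex- and edge-connectivity versions}\label{sec:versions}

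\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:local}, it is enough to check that deleting one $k$-redundant edge $uv$ from a graph $H$ preserves both $k$-connectivity and $k$-edge-connectivity. Let $S$ be a set of fewer than $k$ vertices, or of fewer than $k$ edges, such that $H-S$ is connected. If $uv$ is not an edge of $H-S$, then $H-uv-S=H-S$. Otherwise $u,v\notin S$, so each element of $S$ lies on at most one of $k$ internally disjoint $(u,v)$-paths in $H-uv$. One of these paths avoids $S$ and can be used in place of $uv$. In both cases $H-uv-S$ is connected. As no vertex is lost in passing from $H$ to $H-uv$, this proves (a) and (b).
\end{proof}

\section*{Declaration on the Use of AI}
The proof and the text of this note were produced by an AI system.

\begin{thebibliography}{99}
\small
\bibitem{chu} H. Chu, A sharp extension of Halin's removable-edge theorem to matchings, arXiv:2608.09394 (2026).

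\bibitem{clay} A.~D.~W. Clay and T. Jord\'an, Removable trees and matchings in $k$-connected and $k$-edge-connected graphs, arXiv:2608.03643 (2026).

\bibitem{diwan-tholiya} A.~A. Diwan and N.~P. Tholiya, Non-separating trees in connected graphs, \emph{Discrete Math.} 309 (2009), 5235--5237.

\bibitem{fin} A. Frank, T. Ibaraki, and H. Nagamochi, On sparse subgraphs preserving connectivity properties, \emph{J. Graph Theory} 17 (1993), 275--281.

\bibitem{halin} R. Halin, A theorem on $n$-connected graphs, \emph{J. Combin. Theory} 7 (1969), 150--154.

\bibitem{hasunuma} T. Hasunuma, Connectivity preserving trees in $k$-connected or $k$-edge-connected graphs, \emph{J. Graph Theory} 102 (2023), 423--435.

\bibitem{hong-liu} Y. Hong and Q. Liu, Mader's conjecture for graphs with small connectivity, \emph{J. Graph Theory} 101 (2022), 379--388.

\bibitem{liu-liu-hong} H. Liu, Q. Liu, and Y. Hong, Connectivity keeping trees in 3-connected or 3-edge-connected graphs, \emph{Discrete Math.} 346 (2023).

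\bibitem{liu-ning} X. Liu and B. Ning, Removable forests in $k$-connected and $k$-edge-connected graphs, arXiv:2611.23647 (2026).

\bibitem{lovasz} L. Lov\'asz, Problems in graph theory, in: \emph{Recent Advances in Graph Theory}, Academia, Prague, 1975.

\bibitem{lucena} B. Lucena, A new lower bound for tree-width using maximum cardinality search, \emph{SIAM J. Discrete Math.} 16 (2003), 345--353.

\bibitem{mader-cycles} W. Mader, Ecken vom Grad $n$ in minimalen $n$-fach zusammenh\"angenden Graphen, \emph{Arch. Math.} 23 (1972), 219--224.

\bibitem{mader-paths} W. Mader, Connectivity keeping paths in $k$-connected graphs, \emph{J. Graph Theory} 65 (2010), 61--69.

\bibitem{menger} K. Menger, Zur allgemeinen Kurventheorie, \emph{Fund. Math.} 10 (1927), 96--115.

\bibitem{ni} H. Nagamochi and T. Ibaraki, A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph, \emph{Algorithmica} 7 (1992), 583--596.

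\bibitem{riordan-scott} O. Riordan and A. Scott, A short proof of the Erd\H{o}s--S\'os Conjecture, arXiv:2609.15893 (2026).

\bibitem{wood} D.~R. Wood, The Erd\H{o}s--S\'os Theorem, arXiv:2609.17877 (2026).

\bibitem{yang-tian} Q. Yang and Y. Tian, Connectivity keeping edges of trees in 3-connected or 3-edge-connected graphs, \emph{Discrete Math.} 347 (2024).
\end{thebibliography}

\end{document}
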